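\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{On the rectification of homotopy Segal $E_\infty$-Hopf cooperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{recoll}[subsubsection]{Recollections}

\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathit{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\EOp}{\mathsf{E}}
\newcommand{\EAlg}{\mathsf{E}\mathit{Alg}}
\newcommand{\sSet}{\mathit{sSet}}
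\newcommand{\TCat}{\mathcal{T}}
\newcommand{\MCat}{\mathcal{M}}
\newcommand{\RCat}{\mathcal{R}}
\newcommand{\DGC}{\mathtt{C}}
\newcommand{\DGF}{\mathtt{F}}
\newcommand{\DGG}{\mathtt{G}}
\newcommand{\DGK}{\mathtt{K}}
\newcommand{\DGL}{\mathtt{L}}
\newcommand{\DGN}{\mathtt{N}}
\newcommand{\DGR}{\mathtt{R}}
\newcommand{\DGW}{\mathtt{W}}
\newcommand{\DGZ}{\mathtt{Z}}

\begin{document}

\begin{abstract}
Fresse and Guerra proved that a connected homotopy Segal $E_\infty$-Hopf cooperad can be replaced by one whose coproducts are strictly associative. The Segal maps of this replacement are only weak-equivalences. We prove that they can be made isomorphisms. Over a field, the homotopy theory of connected homotopy Segal $E_\infty$-Hopf cooperads is equivalent to the homotopy theory of ordinary connected cooperads in cofibrant algebras over the Barratt--Eccles operad, where the monoidal structure is the categorical coproduct. The same holds over any ring when the Segal condition is taken in the derived sense. We deduce a version of Mandell's theorem for mapping spaces of operads.

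We also settle the role of connectedness. The coproducts can be made strictly associative without this assumption, over any ring, and this again gives an equivalence of homotopy theories. In contrast, over every field, we construct a Segal $E_\infty$-Hopf cooperad concentrated in arity one which is not weakly-equivalent to any ordinary cooperad.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{-1}

The purpose of this paper is to determine how far the $E_\infty$-algebra models of operads can be made strict. In rational homotopy theory, operads are modeled by Hopf cooperads, which are ordinary cooperads in commutative dg algebras~\cite{FresseBook}. In positive characteristic, Mandell's theorem~\cite{Mandell} leads to the use of $E_\infty$-algebras, for instance algebras over the Barratt--Eccles operad $\EOp$. The tensor product of $\EOp$-algebras is not symmetric, and Fresse and Guerra~\cite{FG} therefore introduced two weaker structures. A \emph{strict Segal} $E_\infty$-Hopf cooperad assigns an $\EOp$-algebra $A(T)$ to each tree $T$. It has strictly associative coproduct operators, and the Segal map from the categorical coproduct of the algebras attached to the vertices of $T$ to $A(T)$ is a weak-equivalence. In a \emph{homotopy Segal} $E_\infty$-Hopf cooperad, the associativity only holds up to coherent homotopy.

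The strictification theorem of Fresse and Guerra \cite[Theorem 2.5.1]{FG} connects every \emph{connected} homotopy Segal $E_\infty$-Hopf cooperad (one with no term in arity one) to a strict Segal one by a zigzag of weak-equivalences. We improve this theorem in two steps, and we then show that the second step cannot be carried out without connectedness.

In a first step, we remove the connectedness assumption and we take morphisms into account. \emph{Over any ring, strict Segal and homotopy Segal $E_\infty$-Hopf cooperads have equivalent homotopy theories} (Theorem~\ref{thm:first}).

In a second step, which is the main one, we remove the homotopy left in the Segal maps. We call $E_\infty$-Hopf cooperad an ordinary cooperad in the category of $\EOp$-algebras equipped with its categorical coproduct. \emph{Over a field, every connected homotopy Segal $E_\infty$-Hopf cooperad is naturally weakly-equivalent to a connected $E_\infty$-Hopf cooperad with cofibrant components, and these two classes of objects have equivalent homotopy theories} (Theorem~\ref{thm:main}). This holds over any ring if the Segal condition is understood in the derived sense. As an application, we get a cochain functor $\DGN^*_\sharp$ from simplicial operads of finite type to $E_\infty$-Hopf cooperads which, over $\bar{\mathbb{F}}_p$ and under Mandell's hypotheses on the components of $Q$, satisfies
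\[
\Map(P,Q^{\wedge}_p)\simeq\Map(\DGN^*_\sharp Q,\DGN^*_\sharp P)
\]
(Theorem~\ref{thm:Mandell}). This is a $p$-adic counterpart of the rational theory of~\cite{FresseBook}. It strengthens \cite[Proposition 1.4.4]{FG}, which recovers the homotopy type of $Q^\wedge_p$ but does not address mapping spaces.

Finally, we prove that \emph{over every field, there is a strict Segal $E_\infty$-Hopf cooperad concentrated in arity one which is not weakly-equivalent to any $E_\infty$-Hopf cooperad} (Theorem~\ref{thm:counterexample}). The reason is that the coproduct of an element in an ordinary coalgebra is a finite sum, and that a trace of this finiteness survives weak-equivalences.

The first step uses the two-sided cobar construction of \cite[\S 2.5]{FG}, which rests on the cubical resolutions of Boardman and Vogt~\cite{BV}. Without connectedness, this construction involves infinite products, and the Segal condition can no longer be checked in each cosimplicial degree. Our only new input there is to transport the Segal condition along chain homotopy equivalences.

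The second step needs another method. Rectifications of Segal maps are known for operads in spaces~\cite{CM,BH}, for structures defined by limit sketches in suitable model categories~\cite{CH}, for cooperads in spectra~\cite{Ching}, and for shuffle cooperads in dg modules, once the $E_\infty$-structures are forgotten \cite[\S 1.2]{FG}. A comparison of this kind is also suggested for rational Hopf cooperads in~\cite{BdBH}. The known arguments for cooperads use bar or $W$-constructions, and we have no such construction for the coproduct of $\EOp$-algebras, which does not even distribute over finite products. We argue by induction on the arity, with matching objects. This kind of Reedy argument on reduced trees is familiar (see for instance \cite[\S 6.2]{BM}). The new ingredient which makes it work is that coproducts of cofibrant $\EOp$-algebras preserve Reedy \emph{fibrant} cubes (Proposition~\ref{prop:key}).

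For other failures of rectification for coalgebraic structures, and for a positive result about coalgebras over cofibrant operads, we refer to~\cite{PRY}. Our counterexample uses two known devices: a Goldman--Millson argument (see~\cite{MR}), and the method of Tao and Naslund for bounding the rank of a diagonal tensor~\cite{Tao,Naslund}.

\medskip
We fix conventions and recall the definitions in a preliminary section. We rectify the coproducts in Section~\ref{sec:first} and the Segal maps in Section~\ref{sec:second}. We give the counterexample in Section~\ref{sec:third}. The statement on coproducts of $\EOp$-algebras is proved in an appendix.

\medskip
The ground ring $\kk$ is any commutative ring unless we say otherwise. Our dg modules are unbounded and lower graded, and their weak-equivalences are the quasi-isomorphisms. A morphism of algebras is called a chain homotopy equivalence when its underlying morphism of dg modules is one. As in~\cite{FG}, cooperads have no counit and no term in arity zero. All results hold for symmetric cooperads and for shuffle cooperads.

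\section{Background}

This section collects the definitions and the results from the literature that we use. We also introduce the derived form of the Segal condition and compare it with the original one.

\subsection{Conventions on trees}

A tree is a finite rooted tree with at least one vertex, in which each vertex has one outgoing edge and at least one ingoing edge. Its arity is its number of leaves. It is \emph{reduced} when each vertex has at least two ingoing edges. We write $V(T)$ for the set of vertices, $\mathring{E}(T)$ for the set of inner edges, and $Y_v\subset T$ for the corolla of a vertex $v$.

In the symmetric case, trees have no further structure and all isomorphisms are allowed. In the shuffle case, the leaves are totally ordered, morphisms preserve this order, and the leaves of a subtree of $T$ are ordered by the least leaf of $T$ above them. These conventions are equivalent to those of~\cite{FG}, where leaves are numbered and permutations act.

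A \emph{tree morphism} $f: T\to S$ is the contraction of a set $E(f)\subset\mathring{E}(T)$ followed by an isomorphism. It restricts to $f_\Sigma: f^{-1}\Sigma\to\Sigma$ for each subtree $\Sigma\subset S$. A tree over $S$ has no nontrivial automorphism, and products indexed by morphisms $T\to S$ are taken over isomorphism classes. The factorizations $T\to U\to S$ of $f$, up to unique isomorphism, correspond to the subsets of $E(f)$.

A \emph{flag} of $f$, of length $k = k(c)\geq 0$, is a factorization
\[
c = (T = T_{k+1}\to T_k\to\dots\to T_1\to T_0 = S)
\]
of $f$, up to isomorphism. We call $T_1,\dots,T_k$ its inner nodes. The flag $d_ic$ is obtained by omitting $T_i$, for $1\leq i\leq k$, and $s_jc$ by repeating $T_j$, for $0\leq j\leq k+1$. We write $c_\Sigma$ for the flag of $f_\Sigma$ formed by the pre-images of $\Sigma$. If $c$ is a flag of $h: T\to U$ and $c'$ a flag of $g: U\to S$, then their concatenation $c*c'$ is a flag of $gh$, with the node $U$ in position $k(c')+1$.

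\subsection{Recollections on algebras over the Barratt--Eccles operad}

\begin{recoll}\label{recoll:algebras}
We refer to~\cite{BF} for the chain Barratt--Eccles operad $\EOp$. Each $\EOp(r)$ is degreewise free over $\kk[\Sigma_r]$. An $\EOp$-algebra has a unital associative product $\mu$, and every commutative dg algebra is an $\EOp$-algebra. We write $\vee$ for the coproduct in the category $\EAlg$ of $\EOp$-algebras. The initial algebra is $\kk$ and the terminal algebra is $0$. We have $0\vee A = 0$, since the unit of this algebra vanishes.

The category $\EAlg$ is a cofibrantly generated model category, with the quasi-isomorphisms as weak-equivalences and the surjections as fibrations~\cite{BF}. When differentials are forgotten, a cofibrant algebra is a retract of a free algebra $\EOp(V)$ on a free graded module, and in particular it is a projective graded module. A cofibrant algebra is also cofibrant as a dg module \cite[\S 12.3]{FresseModules}. Hence it is K-flat, which means that the tensor product with it preserves quasi-isomorphisms.

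The diagonal of $\EOp$ makes $\otimes$ a (non-symmetric) monoidal structure on $\EAlg$. By \cite[Proposition A.4]{FG} and induction on $m$, the natural morphism of $\EOp$-algebras
\begin{equation}\label{eq:AW}
\AW: A_1\vee\dots\vee A_m\to A_1\otimes\dots\otimes A_m,
\end{equation}
given on $A_i$ by $a\mapsto 1\otimes\dots\otimes a\otimes\dots\otimes 1$, is a chain homotopy equivalence for all $\EOp$-algebras $A_1,\dots,A_m$. The product $\mu$ gives a section of this map in dg modules.
\end{recoll}

\begin{recoll}\label{recoll:cubes}
The normalized chain complex $J = \DGN_*(\Delta^1)$ has a basis $[0],[1],[01]$ with $\delta[01] = [1]-[0]$. It is an associative dg algebra with unit $[1]$, in which $[0]\cdot[0] = [0]$ and the other products of $[0]$ and $[01]$ vanish. The augmentation $\epsilon: J\to\kk$ is multiplicative.

Let $I = \DGN^*(\Delta^1)$ be the dual of $J$. Let $d_0,d_1: I\to\kk$ be the evaluations on $[1]$ and on $[0]$ respectively, let $s_0: \kk\to I$ be the unit, and let $\nabla^*: I\to I\otimes I$ be dual to the product of $J$. These maps are morphisms of $\EOp$-algebras (for $\nabla^*$, this is \cite[Proposition A.6]{FG}), and we have
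\begin{equation}\label{eq:absorb}
(d_1\otimes\id)\nabla^* = s_0d_1 = (\id\otimes d_1)\nabla^*.
\end{equation}
We number the factors of $I^k = I^{\otimes k}$ from right to left. The operators $d^i_0,d^i_1: I^k\to I^{k-1}$ apply $d_0,d_1$ to the $i$th factor. The operator $s^j: I^k\to I^{k+1}$ applies $\nabla^*$ to the $j$th factor for $1\leq j\leq k$. It inserts a unit on the right for $j = 0$ and on the left for $j = k+1$.
\end{recoll}

\subsection{Recollections on Segal cooperads}

\begin{defn}[{see \cite[Definitions 1.1.1 and 2.1.2]{FG}}]\label{defn:precooperad}
A \emph{collection} $A$ consists of $\EOp$-algebras $A(T)$ which are functorial with respect to the embeddings of trees (the isomorphisms onto subtrees). The morphisms $i_{\Sigma,S}: A(\Sigma)\to A(S)$ are its facet operators. A \emph{homotopy pre-cooperad} is a collection with morphisms of $\EOp$-algebras
\[
\rho_c: A(S)\to A(T)\otimes I^{k(c)},
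\]
given for all flags $c$ of all tree morphisms $f: T\to S$, natural with respect to isomorphisms, and such that:
\begin{enumerate}
\item[(a)] $\rho_{d_ic} = (\id\otimes d^i_0)\rho_c$ and $\rho_{s_jc} = (\id\otimes s^j)\rho_c$;
\item[(b)] $(\id\otimes d^i_1)\rho_{c*c'} = (\rho_c\otimes\id)\rho_{c'}$, where $i = k(c')+1$;
\item[(c)] $\rho_c\, i_{\Sigma,S} = (i_{f^{-1}\Sigma,T}\otimes\id)\rho_{c_\Sigma}$;
\item[(d)] $\rho_{\id} = \id$, where $\rho_f$ denotes the operator of the flag of length zero of $f$.
\end{enumerate}
(Condition (d) is tacit in \cite[Definition 2.1.2]{FG} and is used in \cite[\S 2.5]{FG}.) The pre-cooperad is \emph{strict} when $\rho_c(a) = \rho_f(a)\otimes 1$ for all flags $c$ of all $f$. It is \emph{connected} when $A(T) = 0$ for all non-reduced $T$. Morphisms are the morphisms of collections which commute with all $\rho_c$, and weak-equivalences are defined treewise.
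\end{defn}

\begin{defn}\label{defn:Segal}
A collection $A$ satisfies the \emph{Segal condition} when the Segal map
\[
\bigvee_{v\in V(S)}A(f^{-1}Y_v)\to A(T),
\]
induced by the facet operators, is a weak-equivalence for every $f: T\to S$. A homotopy (respectively, strict) pre-cooperad with this property is a \emph{homotopy} (respectively, \emph{strict}) \emph{Segal $E_\infty$-Hopf cooperad}. An \emph{$E_\infty$-Hopf cooperad} is a strict pre-cooperad whose Segal maps are isomorphisms. This is the treewise description of an ordinary cooperad in the symmetric monoidal category $(\EAlg,\vee,\kk)$.

We say that $A$ satisfies the \emph{derived Segal condition} when, for every tree $T$ and for weak-equivalences $C_v\to A(Y_v)$ with $C_v$ cofibrant, the map $\bigvee_{v\in V(T)}C_v\to A(T)$ is a weak-equivalence.
\end{defn}

Coproducts preserve weak-equivalences between cofibrant objects. The derived condition therefore does not depend on the choice of the $C_v$, and it is invariant under weak-equivalences of collections.

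\begin{lemm}\label{lemm:Segal}
\begin{enumerate}
\item If a morphism of collections $A\to B$ is treewise a chain homotopy equivalence, then $A$ satisfies the Segal condition if and only if $B$ does.
\item If the values of $A$ on corollas are K-flat, then the Segal condition implies the derived Segal condition.
\item Over a field, the two conditions are equivalent, and they hold as soon as the maps $\bigvee_{v\in V(T)}A(Y_v)\to A(T)$ are weak-equivalences.
\end{enumerate}
\end{lemm}

\begin{proof}
Tensor products preserve chain homotopy equivalences, as well as quasi-isomorphisms between K-flat dg modules. By~\eqref{eq:AW}, finite coproducts of $\EOp$-algebras do the same. This gives (1) and (2). Over a field, finite coproducts thus preserve all weak-equivalences, so that the derived condition is the Segal condition for $f = \id$. The case of a general $f$ follows by the two-out-of-three property.
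\end{proof}

\subsection{Conventions on homotopy theories}\label{subsec:homotopy}

The homotopy theory of a category with weak-equivalences is its Dwyer--Kan localization, and $\Map$ denotes its mapping spaces. A functor which preserves weak-equivalences, and has an inverse up to zigzags of natural weak-equivalences, induces an equivalence of homotopy theories~\cite{DK}. If a full subcategory of a model category contains every object weakly-equivalent to one of its objects, then its inclusion preserves mapping spaces~\cite{DK,BK}.

Let $P$ be a finite poset and $\MCat$ a model category. A diagram $D: P\to\MCat$ is \emph{Reedy fibrant} when the map $D(p)\to M_pD = \lim_{q>p}D(q)$ is a fibration for every $p$. The limit of such a diagram is fibrant, and a pointwise weak-equivalence between two such diagrams induces a weak-equivalence on limits \cite[\S 5.1]{Hovey}. A \emph{face poset} is a nonempty set of subsets of a finite set which is closed under taking subsets, ordered by inclusion.

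\section{The rectification of homotopy coproducts}\label{sec:first}

We compare homotopy Segal cooperads with strict Segal cooperads in this section, with no connectedness assumption. In a first subsection, we describe both structures as coalgebras over comonads. In a second subsection, we apply the cobar construction to these comonads. The constructions adapt those of \cite[\S 2.5]{FG}. Two non-reduced trees can be related by several morphisms, so we attach our objects to morphisms rather than to pairs of trees.

\subsection{The cochain algebra of a tree morphism}

\begin{constr}
For a tree morphism $f$ and a dg module $M$, let
\[
\DGW(f;M)\subset\prod_c M\otimes I^{k(c)}
\]
consist of the families $(w_c)$, indexed by the flags of $f$, such that $w_{d_ic} = (\id\otimes d^i_0)w_c$ and $w_{s_jc} = (\id\otimes s^j)w_c$. We set $\DGW(f) = \DGW(f;\kk)$. This is an $\EOp$-subalgebra of $\prod_cI^{k(c)}$.
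\end{constr}

\begin{lemm}\label{lemm:W}
The graded module $\DGW(f)$ is free of finite rank, we have $\DGW(f;M) = M\otimes\DGW(f)$, and the unit $\kk\to\DGW(f)$ is a chain homotopy equivalence. Moreover $\DGW(\id) = \kk$.
\end{lemm}

\begin{proof}
We have $\DGW(f;M) = \Hom(Q,M)$, where $Q$ is the quotient of $\bigoplus_cJ^{\otimes k(c)}$ by the dual relations. We view a tensor as a labelling of the inner nodes of $c$ by elements of $J$. The relations allow three moves: omit a node labelled by $[1]$; merge two consecutive equal inner nodes and multiply their labels; omit an inner node which repeats an adjacent end of the flag and apply $\epsilon$ to its label.

We define a normal form as follows. Apply $\epsilon$ to the labels of all inner nodes equal to an end of the flag, and omit these nodes. Merge the remaining repeated nodes. Expand the labels in the basis of $J$, and omit the nodes labelled by $[1]$. The result is unchanged by the three moves, because $J$ is associative with unit $[1]$ and $\epsilon$ is a morphism of unital algebras. Hence $Q$ has a basis formed by the strictly increasing chains of proper nonempty subsets of $E(f)$, labelled by $[0]$ and $[01]$. This basis is finite, and it reduces to the empty chain for $f = \id$.

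Filter $Q$ by the length $k$ of these chains. The $k$th subquotient is a sum of copies of $(J/\kk[1])^{\otimes k}$, which is acyclic for $k>0$. The inclusion $\kk\to Q$ of the empty chain is thus a quasi-isomorphism between bounded complexes of free modules, and hence a chain homotopy equivalence. So is its retraction $Q\to\kk$ induced by $\epsilon$, whose dual is the unit of $\DGW(f)$.
\end{proof}

\begin{constr}
For tree morphisms $h: T\to U$ and $g: U\to S$, we define a morphism of $\EOp$-algebras
\[
\gamma: \DGW(gh)\to\DGW(h)\otimes\DGW(g),\qquad\gamma(w)_{c,c'} = d_1^{k(c')+1}w_{c*c'}.
\]
The family on the right satisfies the defining relations in $c$ and in $c'$. This follows from~\eqref{eq:absorb} for the two degeneracies which repeat $U$, while the other operators do not involve the tensor factor of $U$. By Lemma~\ref{lemm:W}, the family therefore lies in $\DGW(h)\otimes\DGW(g)$. The maps $\gamma$ are coassociative, since faces on distinct factors commute. They are identities when $g$ or $h$ is an identity, since $d_1s_0 = \id$.

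For $f: T\to S$ and $\Sigma\subset S$, we also define $i: \DGW(f_\Sigma)\to\DGW(f)$ by $i(w)_c = w_{c_\Sigma}$. Restriction of flags is transitive and commutes with $d_i$, $s_j$ and concatenation. Hence these maps are well defined, transitive, and compatible with $\gamma$.
\end{constr}

\begin{constr}
For a collection $X$, we set
\[
(\DGC X)(S) = \prod_{f: T\to S}X(T)\otimes\DGW(f),\qquad(\DGC_0X)(S) = \prod_{f: T\to S}X(T).
\]
The component $f$ of the facet operator $(\DGC X)(\Sigma)\to(\DGC X)(S)$ is the projection onto the factor $f_\Sigma$ followed by $i_{f^{-1}\Sigma,T}\otimes i$. Since $\DGW(g)$ is free of finite rank, we have
\[
(\DGC\DGC X)(S) = \prod_{T\xrightarrow{h}U\xrightarrow{g}S}X(T)\otimes\DGW(h)\otimes\DGW(g).
\]
The maps $\gamma$ and the projection onto the factor $f = \id$ thus make $\DGC$ a comonad on collections. The same formulas, with $\kk$ in place of each $\DGW(f)$, make $\DGC_0$ a comonad. The units $\kk\to\DGW(f)$ define a morphism of comonads $u: \DGC_0\to\DGC$. By Lemma~\ref{lemm:W}, each map $u: (\DGC_0X)(S)\to(\DGC X)(S)$ is a product of chain homotopy equivalences, and hence is one.
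\end{constr}

\begin{prop}
Homotopy pre-cooperads are the $\DGC$-coalgebras and strict pre-cooperads are the $\DGC_0$-coalgebras. The inclusion of the latter in the former is induced by $u$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:W}, condition (a) of Definition~\ref{defn:precooperad} says that the $\rho_c$ assemble into maps $A(S)\to A(T)\otimes\DGW(f)$. Condition (c) says that the resulting map $\rho: A\to\DGC A$ is a morphism of collections. Conditions (b) and (d) are its coassociativity and its counit relation. Strictness means that $\rho$ factors through the injection $u$.
\end{proof}

\subsection{The equivalence with strict Segal cooperads}

The aim of this subsection is the following statement.

\begin{thm}\label{thm:first}
Over any ring, every homotopy pre-cooperad $A$ fits in a natural zigzag of homotopy pre-cooperads
\[
A\xrightarrow{\sim}\DGL(A)\xleftarrow{\sim}\DGK(A)
\]
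in which $\DGK(A)$ is strict. For strict $A$, there is also a natural morphism $A\xrightarrow{\sim}\DGK(A)$. These three morphisms are treewise chain homotopy equivalences. The functors $\DGK$ and $\DGL$ preserve the Segal condition, the derived Segal condition and connectedness.

Hence the inclusion of strict Segal $E_\infty$-Hopf cooperads in homotopy Segal $E_\infty$-Hopf cooperads induces an equivalence of homotopy theories. The same holds with the derived Segal condition, and for the subcategories of connected objects.
\end{thm}

We need a totalization functor for the proof.

\begin{constr}\label{constr:Tot}
For a cosimplicial $\EOp$-algebra $R^\bullet$, we form the end of $\EOp$-algebras
\[
\Tot R^\bullet = \int_n\DGN^*(\Delta^n)\otimes R^n.
\]
As a dg module, this is the conormalized total complex $\prod_n\Sigma^{-n}\bar{R}^n$, where the intersection $\bar{R}^n$ of the kernels of the codegeneracies is a natural direct summand of $R^n$.

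We apply $\Tot$ treewise to cosimplicial collections. The modules $\DGN^*(\Delta^n)$ and $\DGW(f)$ are free of finite rank, so that tensor products with them commute with limits. We have placed the former on the left and the latter on the right. The associativity of $\otimes$ is therefore enough to give isomorphisms of collections $\Tot\DGC\cong\DGC\Tot$ and $\Tot\DGC_0\cong\DGC_0\Tot$, compatible with the comonad structures and with $u$. Thus $\Tot$ carries cosimplicial homotopy (respectively, strict) pre-cooperads to homotopy (respectively, strict) pre-cooperads.
\end{constr}

\begin{lemm}\label{lemm:Tot}
\begin{enumerate}
\item The functor $\Tot$ carries levelwise chain homotopy equivalences to chain homotopy equivalences.
\item If a coaugmented object $R^{-1}\to R^\bullet$ has extra codegeneracies in dg modules, then $R^{-1}\to\Tot R^\bullet$ is a chain homotopy equivalence.
\end{enumerate}
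\end{lemm}

\begin{proof}
In (1), the maps induced on the summands $\bar{R}^n$ are retracts of chain homotopy equivalences, so their cones are contractible. The cone of the total map is the product of shifts of these cones, with a differential $\delta+\partial$, where $\delta$ is the internal differential and $\partial$ raises $n$ by one. Let $h$ be a product of contractions for $\delta$. The null-homotopic chain map $[\delta+\partial,h] = \id+[\partial,h]$ is invertible, because $[\partial,h]$ raises $n$. Hence the cone is contractible.

In (2), the extra codegeneracies contract the complex $R^{-1}\to R^0\to R^1\to\cdots$ by morphisms of dg modules. They therefore contract its product total complex, of which the cone of our map is, up to a shift, a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We form the cosimplicial objects
\[
\DGL^n(A) = \DGC\,\DGC^nA,\qquad\DGK^n(A) = \DGC_0\,\DGC^nA.
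\]
The last coface is given by $\rho: A\to\DGC A$, the other cofaces by the comultiplication of $\DGC$, and the codegeneracies by its counit. The one exception is the zeroth coface of $\DGK^\bullet(A)$, which is given by the composite $\DGC_0\to\DGC_0\DGC_0\to\DGC_0\DGC$. With the cofree structures, $\DGL^\bullet(A)$ is a cosimplicial $\DGC$-coalgebra and $\DGK^\bullet(A)$ is a cosimplicial $\DGC_0$-coalgebra. Let $\DGL(A)$ and $\DGK(A)$ be their totalizations.

The morphism of comonads $u$ gives a morphism of cosimplicial $\DGC$-coalgebras $\DGK^\bullet(A)\to\DGL^\bullet(A)$, which is levelwise a chain homotopy equivalence. The map $\rho$ is a coaugmentation $A\to\DGL^\bullet(A)$ in $\DGC$-coalgebras, and the counit of the outer factor $\DGC$ gives extra codegeneracies on the underlying collections. By Lemma~\ref{lemm:Tot}, both maps of the resulting zigzag $A\to\DGL(A)\leftarrow\DGK(A)$ are treewise chain homotopy equivalences.

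If $A$ is strict, then its structure map $A\to\DGC_0A$ is a coaugmentation of $\DGK^\bullet(A)$ which lifts the previous one. The induced map $A\to\DGK(A)$ is a chain homotopy equivalence by the two-out-of-three property.

The Segal condition passes to $\DGL(A)$ and $\DGK(A)$ by Lemma~\ref{lemm:Segal}(1), and the derived condition by homotopy invariance. If $S$ is not reduced, then no tree over $S$ is reduced. Hence $\DGC$ and $\DGC_0$ preserve connectedness, and so do $\DGL$ and $\DGK$. Finally, our natural transformations show that $\DGK$ preserves weak-equivalences and is inverse to the inclusion in the sense of \S\ref{subsec:homotopy}.
\end{proof}

\section{The rectification of Segal maps}\label{sec:second}

We now restrict ourselves to connected objects. In a first subsection, we prove a rectification theorem in any model category which satisfies two hypotheses. We apply it to $\EOp$-algebras in a second subsection. In a third subsection, we apply it to the opposite of the category of simplicial sets, and we combine the two cases.

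\subsection{The inductive construction of cooperads}

We fix a model category $\MCat$ with functorial factorizations and we write $\vee$ for its coproduct.

\begin{constr}
Let $\TCat$ be the category whose objects are the reduced trees, and in which a morphism from $S$ to $T$ is a pair $(\Theta,f)$ formed by a subtree $\Theta\subset T$ and a tree morphism $f: \Theta\to S$. The composite of $(\Theta,f)$ with a morphism $(\Theta',g)$ from $T$ to $U$ is $(g^{-1}\Theta,f\circ g_\Theta)$. The relations between facet operators and coproduct operators say exactly that a connected strict pre-cooperad is a functor $\TCat\to\EAlg$, where $(\Theta,f)$ acts by $i_{\Theta,T}\rho_f$.

Let $\RCat(S)$ be the finite poset of reduced trees over $S$, where $T\leq T'$ when $T'$ contracts onto $T$ over $S$. Its least element is $S$, and a functor on $\TCat$ restricts to a diagram on $\RCat(S)$. Taking pre-images of corollas gives
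\[
\RCat(S)\cong\prod_{v\in V(S)}\RCat(Y_v).
\]
For a corolla $Y$, the poset $\RCat(Y)$ is a face poset. Indeed, a reduced tree over $Y$ is determined by the family of the sets of leaves which lie above its inner edges, and contracting edges amounts to passing to an arbitrary subfamily.
\end{constr}

\begin{defn}
A functor $X: \TCat\to\MCat$ is a \emph{cooperad} when the maps $\bigvee_{v\in V(T)}X(Y_v)\to X(T)$ are isomorphisms. The derived Segal condition is defined as in Definition~\ref{defn:Segal}. We say that $X$ is \emph{fibrant} when the matching map
\[
X(S)\to M_SX = \lim_{T\in\RCat(S),\,T\neq S}X(T)
\]
is a fibration for every $S$. Equivalently, $X$ is Reedy fibrant on every $\RCat(S)$.
\end{defn}

We consider the following hypotheses on $\MCat$.
\begin{enumerate}
\item[(H1)] If $D_i: P_i\to\MCat$, for $i = 1,\dots,m$, are Reedy fibrant diagrams on face posets and have cofibrant values, then $(\sigma_1,\dots,\sigma_m)\mapsto\bigvee_iD_i(\sigma_i)$ is Reedy fibrant on $\prod_iP_i$.
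\item[(H2)] There is a natural weak-equivalence $X\to\DGF X$ of functors $\TCat\to\MCat$ with $\DGF X$ fibrant.
\end{enumerate}

Let $\TCat_n\subset\TCat$ be the full subcategory of trees of arity at most $n$. Let $\TCat_n'\subset\TCat_n$ be obtained by removing the corollas of arity $n$. The definition of a cooperad makes sense on these subcategories. Note that a proper subtree of a reduced tree has a strictly smaller arity. This is the point where connectedness is used.

\begin{lemm}\label{lemm:extension}
\begin{enumerate}
\item The cooperads on $\TCat_n'$ are exactly the left Kan extensions of the cooperads on $\TCat_{n-1}$.
\item To extend a functor $Z$ from $\TCat_n'$ to $\TCat_n$ amounts to giving objects $Z(Y)$ and maps $Z(Y)\to M_YZ$, for the corollas $Y$ of arity $n$, naturally with respect to isomorphisms. To extend a natural transformation amounts to giving maps on these corollas, natural with respect to isomorphisms and compatible with the matching maps.
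\end{enumerate}
\end{lemm}

\begin{proof}
Let $Z$ be a cooperad on $\TCat_{n-1}$ and let $T$ be a tree of arity $n$ which is not a corolla. A morphism $(\Theta,f)$ from $S\in\TCat_{n-1}$ to $T$ has an initial factorization through a subtree inclusion, namely $\Theta\subset T$, and $\Theta$ has the same arity as $S$. The proper subtrees of $T$ are therefore final in the comma category $\TCat_{n-1}/T$. The value of the Kan extension on $T$ is thus
\[
\colim_{\Theta\subsetneq T}\bigvee_{v\in V(\Theta)}Z(Y_v) = \bigvee_{v\in V(T)}Z(Y_v),
\]
because the proper subtrees which contain a given vertex $v$ have the least element $Y_v$. This proves (1).

For (2), note that every morphism of $\TCat$ with target a corolla is an isomorphism. The morphisms from a corolla $Y$ of arity $n$ to objects of $\TCat_n'$ are, up to unique isomorphism, the elements of $\RCat(Y)\setminus\{Y\}$. The assertion follows.
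\end{proof}

\begin{prop}\label{prop:factorization}
Assume (H1). Let $\phi: B\to X$ be a morphism of functors $\TCat\to\MCat$, where $B$ is a cooperad with cofibrant values, and where $X$ is fibrant and satisfies the derived Segal condition. Then $\phi$ has a factorization
\[
B\to\DGZ(\phi)\xrightarrow{\sim}X,
\]
natural in $\phi$, in which $\DGZ(\phi)$ is a fibrant cooperad with cofibrant values.
\end{prop}

\begin{proof}
We construct $Z = \DGZ(\phi)$ on $\TCat_n$ by induction on $n$. The category $\TCat_1$ is empty. Assume that we have a factorization with the required properties on $\TCat_{n-1}$.

\emph{The trees with several vertices.} We extend $Z$ to $\TCat_n'$ by left Kan extension. By Lemma~\ref{lemm:extension}(1), we get a cooperad, and the factorization $B\to Z\to X$ extends uniquely. Let $T\in\TCat_n'$ have arity $n$. The object $Z(T) = \bigvee_vZ(Y_v)$ is cofibrant. Each $Z(Y_v)\to X(Y_v)$ is a weak-equivalence with cofibrant source, so $Z(T)\to X(T)$ is a weak-equivalence by the derived Segal condition.

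The restriction of $Z$ to $\RCat(T) = \prod_v\RCat(Y_v)$ is the diagram $(T_v)_v\mapsto\bigvee_vZ(T_v)$. The restrictions of $Z$ to the face posets $\RCat(Y_v)$ are Reedy fibrant with cofibrant values, by induction. Hence $Z(T)\to M_TZ$ is a fibration, by (H1).

\emph{The corollas.} Let $Y$ be a corolla of arity $n$. We have just shown that $Z\to X$ is a weak-equivalence of Reedy fibrant diagrams on $\RCat(Y)\setminus\{Y\}$. Thus $M_YZ\to M_YX$ is a weak-equivalence between fibrant objects. Its pullback along the fibration $X(Y)\to M_YX$,
\[
X'(Y) = X(Y)\times_{M_YX}M_YZ\to X(Y),
\]
is a weak-equivalence by \cite[Proposition 13.1.2]{Hirschhorn}. The maps $B(Y)\to X(Y)$ and $B(Y)\to M_YB\to M_YZ$ define a map $B(Y)\to X'(Y)$. We define $Z(Y)$ by the functorial factorization of this map into a cofibration followed by an acyclic fibration:
\[
B(Y)\rightarrowtail Z(Y)\overset{\sim}{\twoheadrightarrow}X'(Y).
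\]
This definition is natural in $\phi$ and with respect to isomorphisms of corollas. By Lemma~\ref{lemm:extension}(2), it extends the factorization to $\TCat_n$. The object $Z(Y)$ is cofibrant since $B(Y)$ is. The map $Z(Y)\to X(Y)$ is a weak-equivalence, and $Z(Y)\to X'(Y)\to M_YZ$ is a composite of fibrations. This completes the induction.
\end{proof}

\begin{thm}\label{thm:abstract}
Assume (H1) and (H2). The inclusion of the cooperads with cofibrant values in the functors $\TCat\to\MCat$ which satisfy the derived Segal condition induces an equivalence of homotopy theories.
\end{thm}

\begin{proof}
Let $O$ be the constant functor on the initial object of $\MCat$. It is a cooperad with cofibrant values. For $X$ which satisfies the derived Segal condition, we set $\Phi X = \DGZ(O\to\DGF X)$. We have natural weak-equivalences $\Phi X\to\DGF X\leftarrow X$, so that $\Phi$ preserves weak-equivalences. For a cooperad $B$ with cofibrant values, the naturality of $\DGZ$ gives a natural zigzag of cooperads with cofibrant values
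\[
B\to\DGZ(B\to\DGF B)\leftarrow\DGZ(O\to\DGF B) = \Phi B.
\]
Its three terms map compatibly to $\DGF B$ by weak-equivalences. Hence both of its maps are weak-equivalences, and $\Phi$ is inverse to the inclusion.
\end{proof}

\subsection{The equivalence with $E_\infty$-Hopf cooperads}

Hypothesis (H1) for $\MCat = \EAlg$ is Proposition~\ref{prop:key}. The functor of Theorem~\ref{thm:first} takes care of (H2).

\begin{lemm}\label{lemm:Kfibrant}
For every connected homotopy pre-cooperad $A$, the functor $\DGK(A): \TCat\to\EAlg$ is fibrant.
\end{lemm}

\begin{proof}
For a connected collection $X$, the matching map of $\DGC_0X$ at $S$ is the projection
\[
\prod_{T\in\RCat(S)}X(T)\to\prod_{T\in\RCat(S),\,T\neq S}X(T),
\]
which is surjective. The surjectivity of matching maps only depends on the underlying diagram of graded modules, and it is preserved by products and retracts. By Construction~\ref{constr:Tot}, this diagram is, for $\DGK(A)$, a product of shifted retracts of the diagrams $\DGC_0(\DGC^nA)$.
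\end{proof}

We say that a connected $E_\infty$-Hopf cooperad has \emph{cofibrant components} when its values on the corollas of arity at least two are cofibrant $\EOp$-algebras. We can now prove our main result.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Let $\kk$ be a field. Every connected homotopy Segal $E_\infty$-Hopf cooperad $A$ fits in a natural zigzag of weak-equivalences of connected homotopy Segal $E_\infty$-Hopf cooperads
\[
A\xrightarrow{\sim}\DGL(A)\xleftarrow{\sim}\DGK(A)\xleftarrow{\sim}\DGZ(A),
\]
where $\DGZ(A)$ is an $E_\infty$-Hopf cooperad with cofibrant components. Moreover, the inclusions between the following categories of connected objects induce equivalences of homotopy theories:
\[
\left\{\begin{array}{c}E_\infty\text{-Hopf cooperads with}\\ \text{cofibrant components}\end{array}\right\}
\subset\{\text{strict Segal}\}\subset\{\text{homotopy Segal}\}.
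\]
\item Over any ring, the same statements hold with the derived Segal condition in place of the Segal condition.
\item Over any ring, the zigzag of (1) exists, with all its terms satisfying the Segal condition, for every connected homotopy Segal $E_\infty$-Hopf cooperad whose values on corollas are K-flat.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (2) first. For a connected object, the derived Segal condition is automatic on a non-reduced tree. Indeed, one of the algebras $C_v$ is then acyclic, so that the unit of $\bigvee_vC_v$ is a boundary and this algebra is acyclic too. We may therefore work with functors on $\TCat$.

The second inclusion is an equivalence by Theorem~\ref{thm:first}. The first one is an equivalence by Theorem~\ref{thm:abstract}: hypothesis (H1) is Proposition~\ref{prop:key}, and (H2) holds with $\DGF = \DGK$ by Theorem~\ref{thm:first} and Lemma~\ref{lemm:Kfibrant}. To get the zigzag, we apply Proposition~\ref{prop:factorization} to the fibrant functor $\DGK(A)$ and we set $\DGZ(A) = \DGZ(O\to\DGK(A))$.

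Assertion (1) follows by Lemma~\ref{lemm:Segal}(3). In (3), the zigzag exists by (2) and Lemma~\ref{lemm:Segal}(2). Its terms $\DGL(A)$ and $\DGK(A)$ satisfy the Segal condition by Theorem~\ref{thm:first}, and the Segal maps of $\DGZ(A)$ are isomorphisms.
\end{proof}

\subsection{The application to operads in simplicial sets}

In this subsection, $\kk$ is a field and an operad $P$ is a simplicial operad without unit whose components $P(r)$ are given for $r\geq 2$. We identify $P$ with the presheaf $T\mapsto\prod_{v\in V(T)}P(Y_v)$ on $\TCat$. Operads are thus the cooperads in $\sSet^{op}$. The next statement is a variant of known rectification results~\cite{CM,BH}. We derive it from Theorem~\ref{thm:abstract} in order to have it in the exact form that we need.

\begin{lemm}\label{lemm:simplicial}
The inclusion of operads in $\Fun(\TCat^{op},\sSet)$ preserves mapping spaces.
\end{lemm}

\begin{proof}
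In $\sSet^{op}$, the fibrations are the injections of simplicial sets and the cofibrant objects are the Kan complexes. Cartesian products preserve colimits in each variable. The latching maps of an external product of diagrams are therefore iterated pushout-products of latching maps, and this gives (H1).

For (H2), we take a functorial cofibrant replacement in the projective model structure on presheaves. In each simplicial dimension, a cofibrant presheaf $X$ is a retract of a sum of representable presheaves. So it suffices to check that $\colim_{T>S}X(T)\to X(S)$ is injective for $X = \TCat(-,U)$. An element $(\Theta,f)\in\TCat(S,U)$ determines an element $\Theta\in\RCat(S)$. Its pre-image in $\TCat(T,U)$ is a point if $T\leq\Theta$, and is empty otherwise. The poset $\{T\mid S<T\leq\Theta\}$ is empty or has a greatest element, so the pre-image in the colimit has at most one point.

The functor $\mathrm{Ex}^\infty$ preserves finite products. Hence operads and operads in Kan complexes have the same homotopy theory. We conclude by Theorem~\ref{thm:abstract} and \S\ref{subsec:homotopy}.
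\end{proof}

\begin{constr}
The normalized cochain functor $\DGN^*: \sSet^{op}\to\EAlg$ is a right Quillen functor, with left adjoint $\DGG(A) = \Mor(A,\DGN^*(\Delta^\bullet))$. We use Mandell's theorem in the following form (see \cite{Mandell} and \cite[\S 1.4]{FG}): for $\kk = \bar{\mathbb{F}}_p$, and for a connected nilpotent space $X$ whose mod $p$ homology has finite dimension in each degree, the derived unit $X\to\mathbb{L}\DGG(\DGN^*X)$ is a $p$-completion.

The functor $\DGG$ carries coproducts to products. If $A$ is a connected $E_\infty$-Hopf cooperad, then $\DGG(A)$, formed on reduced trees, is therefore an operad.

Conversely, let $P$ be an operad of \emph{finite type}, meaning that each $H_n(P(r);\kk)$ has finite dimension. The composite of the section of~\eqref{eq:AW} with the Segal map $\bigvee_v\DGN^*P(Y_v)\to\DGN^*P(T)$ is the cross product. By the K\"unneth theorem, $\DGN^*P$ is a connected strict Segal $E_\infty$-Hopf cooperad, as in \cite[Proposition 1.4.2]{FG}. We set
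\[
\DGN^*_\sharp P = \DGZ(\DGN^*P).
\]
This is an $E_\infty$-Hopf cooperad whose components are cofibrant models of the algebras $\DGN^*P(r)$.
\end{constr}

\begin{thm}\label{thm:Mandell}
Let $P$ be an operad of finite type. We take mapping spaces in operads on one side, and in connected $E_\infty$-Hopf cooperads with cofibrant components on the other.
\begin{enumerate}
\item For every such cooperad $A$, we have a natural equivalence
\[
\Map(P,\DGG(A))\simeq\Map(A,\DGN^*_\sharp P).
\]
\item Let $\kk = \bar{\mathbb{F}}_p$ and let $Q$ be an operad of finite type with connected nilpotent components. Set $Q^\wedge_p = \DGG(\DGN^*_\sharp Q)$. The morphism $Q\to Q^\wedge_p$ of the homotopy category of operads which corresponds to the identity is a $p$-completion in each arity, and
\[
\Map(P,Q^\wedge_p)\simeq\Map(\DGN^*_\sharp Q,\DGN^*_\sharp P).
\]
In particular, $\DGN^*_\sharp$ induces equivalences on the mapping spaces between operads of finite type with connected, nilpotent and $p$-complete components.
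\end{enumerate}
\end{thm}

\begin{proof}
Give $\Fun(\TCat,\EAlg)$ the projective model structure and $\Fun(\TCat^{op},\sSet)$ the injective one. The functor $\DGN^*$ carries treewise injections to treewise surjections and preserves weak-equivalences. Hence $\DGG$ and $\DGN^*$, applied treewise, form a Quillen adjunction, and they induce an adjunction of homotopy theories~\cite{MG}. A projectively cofibrant diagram has cofibrant values. It follows that $\DGG$ computes its derived functor on every diagram with cofibrant values, and that the derived unit is computed treewise.

By Theorem~\ref{thm:main}, \S\ref{subsec:homotopy} and Lemma~\ref{lemm:simplicial}, the mapping spaces of the statement can be computed in these two diagram categories. There we have a natural equivalence $\DGN^*_\sharp P\simeq\DGN^*P$, and (1) is the derived adjunction. The morphism in (2) is its derived unit, to which Mandell's theorem applies on each corolla. This unit is an equivalence when the components of $Q$ are $p$-complete, which gives the last assertion.
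\end{proof}

\section{The obstruction in arity one}\label{sec:third}

We prove in this section that Theorem~\ref{thm:main} fails without connectedness. In a first subsection, we find a property of $E_\infty$-Hopf cooperads which is invariant under weak-equivalences. In a second subsection, we construct a strict Segal cooperad which lacks this property.

The ground ring is now a field. We write $L_m$ for the tree of arity one with $m$ vertices, which we number from the root. For a strict pre-cooperad $X$, we write $\rho_i: X(L_m)\to X(L_{m+1})$ for the coproduct operator which splits the $i$th vertex.

\subsection{The completed cobar construction}

A \emph{complete algebra} is a non-unital associative dg algebra $R$ with a complete filtration by subcomplexes $R = F^1\supset F^2\supset\cdots$ such that $F^pF^q\subset F^{p+q}$. A filtered morphism is a \emph{filtered equivalence} when it induces a quasi-isomorphism on each $\gr^p$. A Maurer--Cartan element is an element $\alpha$ of degree $-1$ such that $d\alpha+\alpha^2 = 0$.

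\begin{constr}
For a strict pre-cooperad $X$, we set
\[
\DGR(X) = \prod_{m\geq 1}t^mX(L_m),\qquad F^p = \prod_{m\geq p}t^mX(L_m),
\]
where the symbol $t$ has degree $-1$. The differential and the product are
\begin{gather*}
d(t^ma) = (-1)^mt^m\delta a+\sum_{i=1}^m(-1)^{i-1}t^{m+1}\rho_ia,\\
(t^ma)(t^lb) = (-1)^{l|a|}t^{m+l}\mu(i'a,i''b),
\end{gather*}
where $i'$ and $i''$ are the facet operators of the first $m$ and of the last $l$ vertices of $L_{m+l}$. We have $d^2 = 0$ because $\rho_{j+1}\rho_i = \rho_i\rho_j$ for $i\leq j$. The product is associative because $\mu$ is. The Leibniz rule holds because the $\rho_i$ preserve $\mu$ and are compatible with the facet operators.

Thus $\DGR(X)$ is a complete algebra. It is the completion of the arity one part of the cobar construction of \cite[\S 1.3]{FG}. It only depends on the values of $X$ on the trees $L_m$, and $\DGR$ carries weak-equivalences to filtered equivalences.
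\end{constr}

The next lemma is a weak form of the Goldman--Millson theorem (see~\cite{MR}). We include its short proof.

\begin{lemm}\label{lemm:GM}
Let $\phi: R\to R'$ be a filtered equivalence. For every Maurer--Cartan element $\beta\in R'$, there is a Maurer--Cartan element $\alpha\in R$ such that $\phi(\alpha)$ and $\beta$ are homologous in $\gr^1R'$.
\end{lemm}

\begin{proof}
We construct elements $\alpha_p\in R$ and Maurer--Cartan elements $\beta_p\in R'$ such that $\omega = d\alpha_p+\alpha_p^2$ and $e = \phi(\alpha_p)-\beta_p$ lie in $F^p$. We start with $\alpha_1 = 0$ and $\beta_1 = \beta$.

At step $p$, we have $d\omega = \omega\alpha_p-\alpha_p\omega\equiv 0$ and $\phi(\omega)\equiv de$ modulo $F^{p+1}$. The cone of $\gr^p\phi$ is acyclic. Hence there are $a\in F^pR$ and $h\in F^pR'$ with $da\equiv\omega$ and $\phi(a)-e\equiv dh$ modulo $F^{p+1}$. We set
\[
\alpha_{p+1} = \alpha_p-a,\qquad\beta_{p+1} = (1+h)\beta_p(1+h)^{-1}-(dh)(1+h)^{-1}.
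\]
Then $\beta_{p+1}$ is a Maurer--Cartan element congruent to $\beta_p-dh$ modulo $F^{p+1}$, and both conditions hold for $p+1$. The sequence $\alpha_p$ converges to a Maurer--Cartan element $\alpha$. We have $\phi(\alpha)\equiv\beta_2$ modulo $F^2$, and $\beta_2$ is homologous to $\beta$ in $\gr^1R'$.
\end{proof}

For a coassociative dg coalgebra $C$ (without counit) and a complete algebra $R$, the convolution algebra $\Hom(C,R)$ is complete. Its Maurer--Cartan elements are the \emph{twisting morphisms} $C\to R$.

\begin{prop}\label{prop:finiteness}
Let $X$ be a strict pre-cooperad which is connected to an $E_\infty$-Hopf cooperad by a zigzag of weak-equivalences of homotopy pre-cooperads. Then every homology class of $\gr^1\DGR(X)$ is represented by an element $z\in\DGR(X)$ such that $dz$ is a finite sum of products of two elements of $\DGR(X)$.
\end{prop}

\begin{proof}
Say that a complete algebra $R$ has property $(*)$ when there are a dg coalgebra $C$ and a twisting morphism $\tau: C\to R$ such that $C\to\gr^1R$ induces a bijection in homology. Over a field, $\Hom(C,-)$ preserves filtered equivalences. Property $(*)$ therefore passes along a filtered equivalence in both directions: forwards by composition, and backwards by Lemma~\ref{lemm:GM}.

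Let $A$ be an $E_\infty$-Hopf cooperad and set $C = A(L_1)$, so that $A(L_m) = C^{\vee m}$. Let $\Delta = \AW\rho_1: C\to C\otimes C$. We have
\[
\AW\rho_i = (\id^{\otimes i-1}\otimes\Delta\otimes\id^{\otimes m-i})\AW
\]
on $C^{\vee m}$, since both sides are morphisms of $\EOp$-algebras which agree on each copy of $C$. It follows that $\Delta$ is coassociative. The algebras $A'(L_m) = C^{\otimes m}$ form a strict pre-cooperad in arity one, whose coproducts are given by $\Delta$ and whose facet operators insert units. By~\eqref{eq:AW}, the map $\AW$ induces a filtered equivalence $\DGR(A)\to\DGR(A')$. The formula $\tau(c) = -tc$ defines a twisting morphism $C\to\DGR(A')$, because $d\tau(c)+\tau(\delta c) = -t^2\Delta c$ and $\tau^2(c) = t^2\Delta c$. Hence $\DGR(A')$ and $\DGR(A)$ have property $(*)$.

By Theorem~\ref{thm:first}, a zigzag between $X$ and $A$ can be replaced by a zigzag of weak-equivalences of strict pre-cooperads. Hence $\DGR(X)$ has property $(*)$, for some twisting morphism $\tau$. A given class is then represented by $z = \tau(c)$ for a cycle $c$. If $\Delta c = \sum_{i=1}^Dc_i'\otimes c_i''$, then $dz = \sum_{i=1}^D\pm\tau(c_i')\tau(c_i'')$.
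\end{proof}

\subsection{The definition of the counterexample}

Our example encodes an $A_\infty$-coalgebra with an element $x$ whose $n$-fold coproduct is a diagonal tensor with $n^2$ terms, for every $n\geq 2$.

\begin{constr}\label{constr:X}
Let $T$ be a tree of arity one. We consider the following generators:
\begin{itemize}
\item $y_{n,j}(v)$, of degree $1$ and with support $\{v\}$, for $v\in V(T)$, $n\geq 2$ and $1\leq j\leq n^2$;
\item $x(\Theta,\sigma)$, of degree $2+|\sigma|$ and with support $V(\Theta)$, for a subtree $\Theta\subset T$ and a subset $\sigma\subset\mathring{E}(\Theta)$.
\end{itemize}
Let $X(T)$ be the unital graded commutative algebra on these generators, with the relations that a product of two generators vanishes when their supports meet. The monomials in generators with disjoint supports form a basis of $X(T)$.

For a subtree $\Theta$ with vertices $v_1,\dots,v_m$, listed from the root, we set
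\[
r(\Theta) = \sum_{j=1}^{m^2}y_{m,j}(v_1)\cdots y_{m,j}(v_m)\quad\text{if $m\geq 2$},\qquad r(\Theta) = 0\quad\text{if $m = 1$}.
\]
We set $\delta y_{n,j}(v) = 0$ and, for $\sigma = \{e_1,\dots,e_l\}$ listed from the root,
\[
\delta x(\Theta,\sigma) = \sum_{i=1}^l(-1)^{i-1}x(\Theta,\sigma\setminus e_i)+
\begin{cases}r(\Theta), & \text{if $\sigma = \mathring{E}(\Theta)$},\\ 0, & \text{otherwise}.\end{cases}
\]
These formulas preserve supports, so they define a derivation, and $\delta^2 = 0$.

The facet operators are the obvious inclusions. For $f: T\to S$, we identify the inner edges of $S$ with the inner edges of $T$ which are not contracted, and we set
\[
\rho_fx(\Theta,\sigma) = x(f^{-1}\Theta,\sigma),\qquad
\rho_fy_{n,j}(v) = \begin{cases}y_{n,j}(w), & \text{if $f^{-1}Y_v = Y_w$},\\ 0, & \text{if $f^{-1}Y_v$ is not a corolla}.\end{cases}
\]
These formulas respect the relations. They commute with $\delta$: if $f$ contracts an edge of $f^{-1}\Theta$, then $\sigma\neq\mathring{E}(f^{-1}\Theta)$ and $\rho_fr(\Theta) = 0$, and otherwise $f_\Theta$ is an isomorphism. They are clearly functorial and compatible with the facet operators. We finally set $X(T) = 0$ for the trees of arity at least two. We get a strict pre-cooperad $X$.
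\end{constr}

\begin{lemm}
The pre-cooperad $X$ satisfies the Segal condition.
\end{lemm}

\begin{proof}
We use Lemma~\ref{lemm:Segal}(3). If $T$ has arity at least two, then the source and the target of the Segal map vanish. Let $T$ have arity one. Since $X(T)$ is commutative, the Segal map is the composite of $\AW$ with the multiplication $\bigotimes_vX(Y_v)\to X(T)$.

Filter $X(T)$ by the total number of inner edges of the subtrees $\Theta$ which occur in a monomial. This filtration is finite, and the multiplication is an isomorphism onto its zeroth term. The terms $r(\Theta)$ of the differential lower the filtration. Each higher subquotient is thus a sum of tensor products of complexes, one of which is spanned by the $x(\Theta,\sigma)$ for a fixed $\Theta$ with $\mathring{E}(\Theta)\neq\emptyset$. Up to a shift, this is the augmented chain complex of a simplex, which is acyclic.
\end{proof}

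We also need a lower bound for the rank of a diagonal tensor. It is a special case of a result of Naslund~\cite{Naslund}, which we prove by Tao's support argument~\cite{Tao}.

\begin{lemm}\label{lemm:rank}
Let $V$ be a vector space with basis $\eta_1,\dots,\eta_N$ and let $n\geq 2$. If
\[
\sum_{j=1}^N\eta_j^{\otimes n} = \sum_{s=1}^{n-1}\sum_{i=1}^Da_{i,s}\otimes b_{i,s},\qquad a_{i,s}\in V^{\otimes s},\quad b_{i,s}\in V^{\otimes n-s},
\]
then $N\leq(n-1)D$.
\end{lemm}

\begin{proof}
A subspace of dimension $l$ of a coordinate space contains a vector with at least $l$ nonzero coordinates, namely the sum of the vectors of a reduced echelon basis.

We choose linear forms $\lambda_1,\dots,\lambda_{n-1}$ on $V$ successively. We write $S_s = \{j\mid\lambda_s(\eta_j)\neq 0\}$ and $S_0 = \{1,\dots,N\}$. The forms $\lambda_s$ such that $S_s\subset S_{s-1}$ and $(\lambda_1\otimes\dots\otimes\lambda_s)(a_{i,s}) = 0$ for all $i$ make up a space of dimension at least $|S_{s-1}|-D$. We pick one with $|S_s|\geq|S_{s-1}|-D$.

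The map $\lambda_1\otimes\dots\otimes\lambda_{n-1}\otimes\id$ kills the right-hand side of our equation. It carries the left-hand side to a vector whose support is $S_{n-1}$. Hence $0 = |S_{n-1}|\geq N-(n-1)D$.
\end{proof}

\begin{thm}\label{thm:counterexample}
Over any field, there is no zigzag of weak-equivalences of homotopy pre-cooperads between the strict Segal $E_\infty$-Hopf cooperad $X$ of Construction~\ref{constr:X} and an $E_\infty$-Hopf cooperad (with cofibrant components or not).
\end{thm}

\begin{proof}
Let $e_1,\dots,e_{m-1}$ be the inner edges of $L_m$, listed from the root. In $\DGR(X)$, we set
\[
z_m = t^mx(L_m,\mathring{E}(L_m)),\quad z_{m,i} = t^mx(L_m,\mathring{E}(L_m)\setminus e_i),\quad w_m = \sum_{i=1}^{m-1}(-1)^{i-1}z_{m,i}.
\]
The definitions give
\begin{equation}\label{eq:dz}
dz_m = (-1)^m\bigl(w_m+t^mr(L_m)\bigr)+w_{m+1},
\end{equation}
and in particular $dz_1 = w_2$.

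Suppose that there is such a zigzag. The differential of $X(L_1)$ is zero. By Proposition~\ref{prop:finiteness}, there is therefore an element $z\equiv z_1$ modulo $F^2$ such that $dz = \sum_{i=1}^Da_ib_i$, for some $D$ and some $a_i,b_i\in\DGR(X)$. We fix $n\geq\max(D,2)$. Let $V$ have the basis $\eta_1,\dots,\eta_{n^2}$. Let $B = \bigoplus_{s=1}^nV^{\otimes s}$ be the tensor algebra without unit, truncated above weight $n$ and placed in degree zero.

\emph{A morphism of graded algebras $\pi: \DGR(X)\to B$.} The monomials of $X(L_m)$ whose support is not the whole of $V(L_m)$, for $m\geq 1$, span a closed differential ideal of $\DGR(X)$. The quotient is the completed free non-unital algebra on the elements $ty_{l,j}\in tX(L_1)$ and $t^mx(L_m,\sigma)$. The $z_m$ are the generators of degree $1$, the $ty_{l,j}$ and the $z_{m,i}$ are the generators of degree $0$, and the other generators have negative degrees.

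We set $\pi(ty_{n,j}) = \eta_j$. This forces the value
\[
\bar{r} = \pi(t^nr(L_n)) = \pm\sum_{j=1}^{n^2}\eta_j^{\otimes n}.
\]
We set $\pi(z_{m,1}) = \kappa_m\bar{r}$ for $2\leq m\leq n$, where $\kappa_n = -1$ and $\kappa_m = (-1)^{m+1}\kappa_{m+1}$ for $m<n$. We send all other generators to zero. A generator in $t^mX(L_m)$ is sent to an element of weight at least $m$. So $\pi$ is well defined and vanishes on $F^{n+1}$.

\emph{The map $\pi d$.} This map vanishes on the generators of degree at most $0$, for degree reasons. We have $\pi(w_m) = \kappa_m\bar{r}$ for $2\leq m\leq n$, we have $\pi(w_m) = 0$ for $m>n$, and $\pi(t^mr(L_m)) = 0$ for $m\neq n$. Formula~\eqref{eq:dz} therefore gives $\pi dz_m = 0$ for $m\geq 2$ and $\pi dz_1 = \kappa_2\bar{r}$. Since $\bar{r}$ has weight $n$, its products with elements of $B$ vanish. By the Leibniz rule, $\pi d$ thus vanishes on every product of two or more generators. It follows that $\pi d$ vanishes on $F^2$.

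We conclude that
\[
\sum_{i=1}^D\pi(a_i)\pi(b_i) = \pi dz = \pi dz_1 = \pm\sum_{j=1}^{n^2}\eta_j^{\otimes n}.
\]
We apply Lemma~\ref{lemm:rank} to the weight $n$ part of this equation. We get $n^2\leq(n-1)D$, which contradicts $n\geq D$.
\end{proof}

\appendix
\renewcommand{\thesubsubsection}{\thesection.\arabic{subsubsection}}

\section{The coproducts of Reedy fibrant diagrams of $\EOp$-algebras}
\setcounter{subsubsection}{0}

We prove hypothesis (H1) for $\EOp$-algebras in this appendix. This hypothesis asserts that certain maps are surjective, so we may forget differentials. We first describe the Reedy fibrant cubes of graded modules. We then check that the free algebra functor preserves them, and we reach coproducts by a resolution.

\begin{constr}
Let $E$ be a finite set, which we order. A \emph{cube} is a functor $D$ from the poset of all subsets of $E$ to graded modules. We call it fibrant when each map $D(\sigma)\to M_\sigma D$ is surjective. For $\sigma\subset E$, we form the cochain complex
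\[
\Gamma_\sigma^j(D) = \bigoplus_{\tau\supset\sigma,\,|\tau\setminus\sigma| = j}D(\tau),
\]
whose differential is the alternating sum of the structure maps. The functor $\Gamma_\sigma$ is exact, and $\Gamma^j_\sigma = 0$ for $j>|E|$. The cocycles of degree one form the module $M_\sigma D$. Hence $D$ is fibrant if and only if $H^1\Gamma_\sigma(D) = 0$ for all $\sigma$.

For a graded module $N$ and $\nu\subset E$, the \emph{elementary cube} $N[\nu]$ has the value $N$ on the subsets of $\nu$, with identity maps between them, and the value $0$ elsewhere. The complex $\Gamma_\sigma(N[\nu])$ is zero if $\sigma\not\subset\nu$, is $N$ in degree zero if $\sigma = \nu$, and is acyclic if $\sigma\subsetneq\nu$. We call a cube \emph{split} when it is a direct sum of elementary cubes. A split cube $D$ satisfies
\begin{equation}\label{eq:vanishing}
H^j\Gamma_\sigma(D) = 0\quad\text{for all $j>0$ and all $\sigma$}.
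\end{equation}
\end{constr}

\begin{lemm}\label{lemm:split}
A fibrant cube with projective values is split.
\end{lemm}

\begin{proof}
Let $N_\sigma$ be the kernel of $D(\sigma)\to M_\sigma D$. A morphism of cubes $D\to N_\sigma[\sigma]$ is the same as a map $D(\sigma)\to N_\sigma$. By descending induction on $\sigma$, we choose retractions $D(\sigma)\to N_\sigma$ such that the resulting map $D(\sigma)\to\bigoplus_{\nu\supset\sigma}N_\nu$ is bijective.

Assume that this is done for all $\tau\supsetneq\sigma$. Then $M_\sigma D\cong\bigoplus_{\nu\supsetneq\sigma}N_\nu$, and this module is projective since each $N_\nu$ is a retract of $D(\nu)$. The surjection $D(\sigma)\to M_\sigma D$ therefore splits, and any retraction onto its kernel has the required property. We obtain $D\cong\bigoplus_\nu N_\nu[\nu]$.
\end{proof}

\begin{lemm}\label{lemm:free}
If $D$ is a split cube, then so is the cube $\sigma\mapsto\EOp(D(\sigma))$ of free graded $\EOp$-algebras.
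\end{lemm}

\begin{proof}
Write $D = \bigoplus_\nu N_\nu[\nu]$. The free algebra on $\bigoplus_\nu N_\nu$ is the direct sum of its components $F_m$, indexed by the families of integers $m = (m_\nu)$, where $F_m$ has weight $m_\nu$ in $N_\nu$. The algebra $\EOp(D(\sigma))$ is the sum of the $F_m$ such that $m_\nu>0$ implies $\sigma\subset\nu$, and the structure maps are the projections. Hence $\EOp(D) = \bigoplus_mF_m[\nu(m)]$, where $\nu(m)$ is the intersection of the sets $\nu$ with $m_\nu>0$, and $\nu(0) = E$.
\end{proof}

\begin{lemm}\label{lemm:resolution}
Let $A_1,\dots,A_m$ be graded $\EOp$-algebras, each of which is zero or a retract of a free algebra. Let $\EOp^{\bullet+1}(A_i)\to A_i$ be the simplicial resolution given by the free algebra monad, and set $S_q = \bigvee_i\EOp^{q+1}(A_i)$. Then the augmented complex
\[
\cdots\to S_1\to S_0\to\bigvee_iA_i\to 0
\]
is exact.
\end{lemm}

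\begin{proof}
If $A_i = \EOp(V_i)$, then its resolution has extra degeneracies, obtained by applying the powers of $\EOp$ to the inclusion $V_i\to\EOp(V_i)$. These are morphisms of algebras. If all $A_i$ are free, they therefore pass to the coproduct and contract our complex. Exactness passes to retracts, which settles the case where no $A_i$ is zero.

In all cases, $H_0(S_\bullet) = \bigvee_iA_i$, because reflexive coequalizers of algebras commute with coproducts and are computed in graded modules. If some $A_i$ is zero, we get $H_0(S_\bullet) = 0$. Now $S_\bullet$ is a simplicial unital associative algebra. The shuffle product makes $H_*(S_\bullet)$ a ring whose unit lies in $H_0(S_\bullet)$. This unit vanishes, so $H_*(S_\bullet) = 0$.
\end{proof}

\begin{prop}\label{prop:key}
Over any ring, let $D_i: P_i\to\EAlg$, for $i = 1,\dots,m$, be Reedy fibrant diagrams on face posets, with cofibrant values. Then the diagram
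\[
D(\sigma_1,\dots,\sigma_m) = D_1(\sigma_1)\vee\dots\vee D_m(\sigma_m)
\]
is Reedy fibrant on $\prod_iP_i$.
\end{prop}

\begin{proof}
We forget differentials, which does not affect limits and coproducts of algebras. Let $P_i$ consist of subsets of $E_i$, and let $E$ be the disjoint union of the sets $E_i$. We extend $D_i$ to all subsets of $E_i$ by the zero algebra. This does not change the matching objects at the elements of $P_i$, so we get a fibrant cube with projective values. This cube is split, by Lemma~\ref{lemm:split}.

We regard $D_i$ as a cube on $E$, through $\sigma\mapsto D_i(\sigma\cap E_i)$. It is still split, because $N[\nu]$ becomes $N[\nu\cup(E\setminus E_i)]$. Since $0\vee A = 0$, the pointwise coproduct of these cubes is the extension of $D$ by zero. We again denote it by $D$, and we have to prove that it is fibrant.

Consider the cubes
\[
S_q = \bigvee_i\EOp^{q+1}(D_i) = \EOp\Bigl(\bigoplus_i\EOp^q(D_i)\Bigr),\qquad q\geq 0.
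\]
They are split, by Lemma~\ref{lemm:free}. They form a resolution of $D$, by Lemma~\ref{lemm:resolution} and Recollections~\ref{recoll:algebras}. We cut this resolution into short exact sequences of cubes $0\to Z_q\to S_q\to Z_{q-1}\to 0$, where $Z_{-1} = D$. The exactness of $\Gamma_\sigma$ and relation~\eqref{eq:vanishing} for the cubes $S_q$ give
\[
H^1\Gamma_\sigma(D)\cong H^2\Gamma_\sigma(Z_0)\cong\dots\cong H^{q+2}\Gamma_\sigma(Z_q)
\]
for every $q$ and every $\sigma$. The last module vanishes as soon as $q+2>|E|$. Hence $D$ is fibrant.
\end{proof}

\end{document}
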